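\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\title[Smooth unimodular toric varieties]{Quadrics and Koszul rings for smooth unimodular toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

B{\o}gvad's conjecture predicts that a smooth projective toric variety, embedded by a complete linear series, has its ideal generated by quadrics. In this paper we study the varieties whose rays form a unimodular system. This class contains all smooth projective toric quiver varieties. We prove the scheme-theoretic form of the conjecture for the whole class. We prove the conjecture itself, together with the Koszul property, under a condition on the simplex faces of the polytope. We have not been able to remove this condition, so the conjecture is not settled here, even in the unimodular case.

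The ground field $k$ is arbitrary. Let $M\cong\Z^d$ be a lattice and $P\subset M\otimes\R$ a lattice polytope of dimension $d$. Let $R=R(P)$ be the graded semigroup algebra whose part of degree $r$ has basis $rP\cap M$. The toric ideal $I(P)$ is the kernel of the natural map
\[ k[\,Y_p : p\in P\cap M\,]\longrightarrow R. \]

\begin{dfn}
Let $v_1,\ldots,v_n$ be the primitive inner facet normals of $P$.
\begin{enumerate}
\item $P$ is \emph{smooth} if at each vertex the normals of the facets through it form a basis of the dual lattice.
\item $P$ is \emph{facet unimodular} if any $d$ linearly independent vectors among $v_1,\ldots,v_n$ form a basis of the dual lattice.
\end{enumerate}
\end{dfn}

Flow polytopes, transportation polytopes and alcoved polytopes are facet unimodular; see \cite{hpps}.

\begin{conj}[B{\o}gvad]\label{conj}
If $P$ is smooth, then $I(P)$ is generated by quadrics.
\end{conj}

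Conjecture~\ref{conj} is known for polygons \cite{bgt}, for Picard number two \cite{es}, and for smooth reflexive polytopes of small dimension \cite{hpps}. A recent account is given in \cite{hh}. Its scheme-theoretic form was investigated in \cite{br}.

For flow polytopes, smooth or not, $I(P)$ is generated in degrees at most three \cite{yot,dj}. The $3\times3$ Birkhoff polytope, whose ideal is generated by one cubic, shows that smoothness cannot be dropped. The conjecture was proved for $3\times3$ transportation polytopes in \cite{hp}. For an arbitrary $P$, the ring $R(cP)$ is Koszul when $c\geq d$ \cite{bgt}.

\subsection{Simplex faces}
Assume that $P$ is smooth and facet unimodular. A \emph{circuit} is a primitive vector $u\in M$ on which $d-1$ linearly independent normals $v_i$ vanish.

Let $\Delta$ be a face of $P$ which is a simplex of dimension $m\geq1$. It is a multiple of a unimodular simplex, so all its edges have the same lattice length $\ell(\Delta)$. Exactly $m+1$ facets of $P$ meet $\Delta$ without containing it. We denote the set of their indices by $A(\Delta)$.

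\begin{dfn}\label{adm}
The simplex face $\Delta$ is \emph{admissible} if at least one of the following conditions holds:
\begin{enumerate}
\item[(a)] $2\ell(\Delta)\geq\dim\Delta$;
\item[(b)] for every circuit $u$, at most $\ell(\Delta)$ indices $i\in A(\Delta)$ satisfy $\langle u,v_i\rangle>0$.
\end{enumerate}
\end{dfn}

Edges and triangles are always admissible. We prove the following.

\begin{thm}\label{main}
Let $P$ be a smooth facet unimodular polytope.
\begin{enumerate}
\item The quadrics in $I(P)$ define the toric variety of $P$ as a scheme.
\item If all simplex faces of $P$ are admissible, then $R(P)$ is Koszul. Hence $I(P)$ is generated by quadrics.
\end{enumerate}
In particular, Conjecture~\ref{conj} holds, in every dimension, for the facet unimodular polytopes that have no tetrahedron as a face.
\end{thm}

For flow polytopes, condition (b) can be checked on the quiver; see Corollary~\ref{flow}.

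To prove (2), we cut the polytope of a nef class along the lattice hyperplanes parallel to the facets of $P$. This subdivision resolves the module of sections of the class. Every term of the resolution is described by the fractional parts of a point in a cell, and admissibility lets us compare that term with the module of another nef class. We then argue by induction on the homological degree, for all nef classes at once.

The subdivision is the canonical one of \cite{hp,hpps}. The resolution is a cellular resolution in the sense of \cite{bs}; such resolutions were constructed from unimodular arrangements in \cite{bps}. The classes defined by fractional parts are, up to sign, among those of \cite{th}. Induction over a family of modules is the idea behind Koszul filtrations \cite{ctv}.

\subsection{Notation}
From now on $P$ is smooth and facet unimodular. We use \cite{cls} as a reference for toric varieties. Embed $M$ in $\Z^n$ by $u\mapsto(\langle u,v_i\rangle)_i$. The quotient $\Z^n/M$ is the Picard group, and it is torsion free. We write $[x]$ for the image of $x\in\R^n$ in $(\Z^n/M)\otimes\R$. For a class $D\in\Z^n/M$ put
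\[ P_D=\{x\in\R^n : x\geq0,\ [x]=D\}. \]
Inequalities between vectors, and the round-up $\lceil x\rceil$, are taken coordinatewise. Since $P$ is bounded, $P_0=\{0\}$, and every $P_D$ is bounded.

Sending a point to its lattice distances from the facets identifies $P$ with $P_L$ for an ample class $L$. If $D$ and $D'$ are nef, then $P_D$ and $P_{D'}$ are nonempty and their support functions are those of the divisors (\cite{cls}, Theorem~6.1.7). Therefore
\begin{equation}\label{mink}
P_{D+D'}=P_D+P_{D'}.
\end{equation}

For a class $D$, let $R_D$ be the graded $R$-module whose part of degree $r\geq0$ has basis $P_{D+rL}\cap\Z^n$. Thus $R_0=R$, and the maximal homogeneous ideal of $R$ is $R_L(-1)$. For a graded $R$-module $N$ put
\[ t_i(N)=\sup\{r:\Tor_i^R(N,k)_r\neq0\}. \]
The ring $R$ is Koszul if $t_i(k)\leq i$ for all $i$. A Koszul ring is generated in degree one, with relations generated in degree two.

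We need two consequences of the long exact sequence for $\Tor$. If $N'\subset N$ is a graded submodule, then
\begin{equation}\label{ext}
t_i(N)\leq\max\{t_i(N'),\,t_i(N/N')\}.
\end{equation}
If $\cdots\to F_1\to F_0\to N\to0$ is an exact sequence of graded modules, then
\begin{equation}\label{res}
t_i(N)\leq\max_{0\leq j\leq i}t_{i-j}(F_j).
\end{equation}

\section{Canonical subdivisions}

\begin{lem}\label{int}
Let $D\in\Z^n/M$ and $a,b\in\Z^n$. All vertices of the polytope
\[ \{x\in\R^n : a\leq x\leq b,\ [x]=D\} \]
lie in $\Z^n$.
\end{lem}

\begin{proof}
Choose $x_0\in\Z^n$ of class $D$, and write a vertex as $x_0+u$ with $u\in M\otimes\R$. At the vertex, the bounds are attained in $d$ coordinates $i$ whose normals $v_i$ are linearly independent. These normals form a lattice basis, and $u$ takes integer values on them. Hence $u\in M$.
\end{proof}

Let $Q$ be a nef class. The hyperplanes $x_i=a$, for $1\leq i\leq n$ and $a\in\Z$, cut $P_Q$ into a polytopal complex, which we call its \emph{canonical subdivision}. By Lemma~\ref{int}, the cells of dimension zero are exactly the lattice points of $P_Q$.

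The vector $\lceil x\rceil$ is constant on the relative interior of a cell $c$; we denote it by $m_c$. If $c'$ is a face of $c$, then $m_{c'}\leq m_c$. Define the integral class
\[ T_c=[m_c]-Q. \]
For every point $x\in c$ we then have
\begin{equation}\label{frac}
T_c=[m_c-x],\qquad m_c-x\in[0,1]^n.
\end{equation}

Let $N_c\subset R_Q$ be the submodule spanned by the basis elements $z\geq m_c$. Subtracting $m_c$ identifies it with $R_{-T_c}$. If $c$ is a point, then $T_c=0$ and $N_c\cong R$.

\begin{prp}\label{cell}
For every nef class $Q$ there is an exact sequence of graded $R$-modules
\[ \cdots\to F_2\to F_1\to F_0\to R_Q\to0,
\qquad F_j=\bigoplus_{\dim c=j}N_c. \]
\end{prp}

\begin{proof}
Orient the cells. The differential is the sum of the inclusions $N_c\subset N_{c'}$, taken with the incidence signs, where $c'$ runs through the facets of $c$. The last map is the sum of the inclusions $N_c\subset R_Q$. This gives a complex which is graded by the basis elements $z\in P_{Q+rL}\cap\Z^n$ of $R_Q$.

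Fix such an element $z$. Since $z$ is integral, $x\leq z$ is equivalent to $\lceil x\rceil\leq z$. So the cells with $m_c\leq z$ form a subdivision of the convex polytope
\[ K_z=\{x\in P_Q : x\leq z\}. \]
The $z$-component of our complex is the augmented cellular chain complex of $K_z$. By (\ref{mink}) we can write $z=x+x'$ with $x\in P_Q$ and $x'\in P_{rL}$. Thus $K_z$ is nonempty, hence contractible, and the $z$-component is exact.
\end{proof}

\section{A criterion for the Koszul property}

\begin{prp}\label{crit}
Suppose that for every nef class $Q$, and every cell $c$ of dimension $j\geq1$ in the canonical subdivision of $P_Q$, the class $jL-T_c$ is nef. Then $R$ is Koszul, and $t_i(R_Q)\leq i$ for all $i$ and all nef classes $Q$.
\end{prp}

\begin{proof}
We show by induction on $i$ that
\[ t_i(k)\leq i,\qquad t_i(R_Q)\leq i\quad\text{for every nef }Q. \]
Assume that both inequalities are known for all indices less than $i$. We have $t_0(k)=0$, and for $i\geq1$
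\[ t_i(k)=t_{i-1}(R_L(-1))=1+t_{i-1}(R_L)\leq i. \]

Now let $Q$ be nef. By Proposition~\ref{cell} and (\ref{res}), it is enough to show that $t_{i-j}(N_c)\leq i$ for each cell $c$ of dimension $j\leq i$. For $j=0$ this is clear, because $N_c\cong R$.

Let $j\geq1$, and let $N'\subset N_c$ be the part of degree at least $j$. Then
\[ N'\cong R_{jL-T_c}(-j). \]
The class $jL-T_c$ is nef and $i-j<i$, so by induction
\[ t_{i-j}(N')\leq j+(i-j)=i. \]
The quotient $N_c/N'$ has a finite filtration whose factors are modules $k(-r)$ with $0\leq r<j$. By (\ref{ext}) and induction,
\[ t_{i-j}(N_c/N')\leq(j-1)+t_{i-j}(k)\leq i-1. \]
One more application of (\ref{ext}) gives $t_{i-j}(N_c)\leq i$.
\end{proof}

\section{Bounding the fractional parts}

We use the description of the extremal rays of a smooth projective toric variety, due to Reid \cite{re}; see also \cite{ca}, Theorem~2.2 and Corollary~2.4. Together with the toric Kleiman criterion (\cite{cls}, Section~6.3), it gives the following statement.

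Each extremal ray of the Mori cone is represented by a relation
\[ \sum_{i\in A}v_i=\sum_{i\in B}b_iv_i, \]
where $A$ and $B$ are disjoint, $B$ may be empty, and the $b_i$ are positive integers. The linear form
\[ C(x)=\sum_{i\in A}x_i-\sum_{i\in B}b_ix_i \]
vanishes on $M$, so it defines an integer-valued function of classes. We call it an \emph{extremal form}. These forms have two properties:
\begin{enumerate}
\item A class $D$ is nef if and only if $C(D)\geq0$ for all extremal forms $C$.
\item For each extremal form $C$ there is a simplex face $\Delta$ of $P$ with
\[ A(\Delta)=A,\qquad\dim\Delta=|A|-1,\qquad\ell(\Delta)=C(L). \]
\end{enumerate}
The face in (2) corresponds to a nontrivial invariant fiber $\mathbb{P}^{|A|-1}$ of the extremal contraction.

\begin{lem}\label{bound}
Assume that all simplex faces of $P$ are admissible. Let $Q$ be nef, and let $c$ be a cell of dimension $j\geq1$ in the canonical subdivision of $P_Q$. Then $jL-T_c$ is nef.
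\end{lem}

\begin{proof}
Fix an extremal form $C$ and a corresponding face $\Delta$. Put $m=\dim\Delta$ and $\ell=C(L)$. We have to show that $C(T_c)\leq j\ell$. By (\ref{frac}) and the positivity of the $b_i$, every point $x\in c$ gives a bound
\begin{equation}\label{est}
C(T_c)\leq\sum_{i\in A}(m_c-x)_i.
\end{equation}
We choose $x$ differently in three cases.

\begin{enumerate}
\item Condition (a) holds and $j=1$. Take for $x$ the midpoint of $c$. The endpoints of $c$ are lattice points, so every coordinate of $m_c-x=\lceil x\rceil-x$ is $0$ or $1/2$. Hence
\[ C(T_c)\leq\frac{m+1}{2}\leq\ell+\frac12. \]
Since $C(T_c)$ is an integer, $C(T_c)\leq\ell$.

\item Condition (a) holds and $j\geq2$. Take $x$ in the relative interior of $c$. Each of the $m+1$ terms in (\ref{est}) is less than one. By integrality,
\[ C(T_c)\leq m\leq2\ell\leq j\ell. \]

\item Condition (b) holds. Take for $x$ a vertex of $c$, so that $m_c-x\in\{0,1\}^n$. Choose $j$ linearly independent edges of $c$ issuing from $x$, with primitive directions $u_1,\ldots,u_j$. Every edge of the subdivision is cut out by $d-1$ hyperplanes with independent normals among the $v_i$. So each $u_s$ is a circuit.

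Suppose that $(m_c-x)_i=1$. Then the $i$-th coordinate is not constant on $c$, and it takes its minimum at $x$. Thus $\langle u_s,v_i\rangle\geq0$ for all $s$. Since the $u_s$ span the linear space parallel to $c$, at least one of these inequalities is strict. By (b), each $u_s$ accounts in this way for at most $\ell$ indices $i\in A$. The sum in (\ref{est}) is therefore at most $j\ell$.\qedhere
\end{enumerate}
\end{proof}

\section{Quadrics through the toric variety}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (2) follows from Lemma~\ref{bound} and Proposition~\ref{crit}. If no face of $P$ is a tetrahedron, then every simplex face has dimension at most two and satisfies (a). This gives the last assertion of the theorem.

It remains to prove (1). We verify the two local conditions used in \cite{br}. Let $J\subset I(P)$ be the ideal generated by the binomials
\[ Y_pY_{p'}-Y_qY_{q'},\qquad p+p'=q+q'. \]
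Let $Z$ be the projective scheme that $J$ defines. It contains the toric variety $X$ of $P$.

For $z\in P_{2L}\cap\Z^n$ consider again
\[ K_z=\{x\in P : x\leq z\}. \]
Let $G$ be the smallest face of $P$ containing $z/2$. It is given by the equations $x_i=0$ for those $i$ with $z_i=0$. For all other $i$ we have $z_i/2<z_i$. So $K_z$ is a neighborhood of $z/2$ in $G$, and $\dim K_z=\dim G$. By Lemma~\ref{int}, $K_z$ contains at least $\dim G+1$ lattice points. If $q$ is one of them, then $z-q$ is also a lattice point of $P$.

First we show that the open sets $\{Y_w\neq0\}$, where $w$ is a vertex of $P$, cover $Z$. Take a point of $Z$, and let $S$ be the set of lattice points $p$ such that $Y_p$ does not vanish there. Let $p$ be a vertex of the convex hull of $S$. Suppose that $p$ is not a vertex of $P$. Then $K_{2p}$ has positive dimension and contains a lattice point $q\neq p$. The equation
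\[ Y_p^2=Y_qY_{2p-q} \]
shows that $q$ and $2p-q$ lie in $S$. This contradicts the choice of $p$.

Now fix a vertex $w$ of $P$, with primitive edge directions $e_1,\ldots,e_d$, and set $Y_w=1$. For a lattice point $p=w+\sum a_se_s$ of $P$ put $h(p)=\sum a_s$. We claim that if $h(p)\geq2$, then
\[ w+p=q+q' \]
for some lattice points $q,q'\in P$ different from $w$. Take $z=w+p$.
\begin{enumerate}
\item If $\dim G\geq2$, then $K_z$ contains a lattice point $q$ other than $w$ and $p$. We put $q'=z-q$.
\item If $\dim G=1$, then $p=w+h(p)e_s$ for some $s$. We put $q=w+e_s$ and $q'=p-e_s$.
\end{enumerate}
In both cases $h(q)$ and $h(q')$ are positive and their sum is $h(p)$. On our chart $Y_p=Y_qY_{q'}$. By induction on $h$, the coordinate ring of $Z\cap\{Y_w\neq0\}$ is generated by the $d$ elements $Y_{w+e_s}$.

This ring surjects onto the coordinate ring of $X\cap\{Y_w\neq0\}$, which is the polynomial ring in the same $d$ elements. The surjection is therefore an isomorphism. Since these charts cover $Z$, we conclude that $Z=X$.
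\end{proof}

Finally, let $P$ be the polytope of nonnegative flows on a finite acyclic quiver with prescribed integral demands. Delete the arrows on which every flow in $P$ vanishes. Then $M$ is the lattice of integral circulations, and each facet normal $v_i$ is evaluation on an arrow $\alpha_i$.

\begin{cor}\label{flow}
Let $P$ be a smooth flow polytope. Then its toric variety is defined by quadrics as a scheme. Moreover, $R(P)$ is Koszul unless $P$ has a simplex face $\Delta$ with both of the following properties:
\begin{enumerate}
\item $\dim\Delta\geq2\ell(\Delta)+1$;
\item among the arrows $\alpha_i$, $i\in A(\Delta)$, there are $\ell(\Delta)+1$ with pairwise distinct heads and pairwise distinct tails.
\end{enumerate}
\end{cor}

\begin{proof}
A circuit is a primitive circulation of minimal support, that is, a unit flow around a cycle of the underlying graph. It is positive on the arrows that the cycle traverses forwards. The cycle enters and leaves each vertex at most once, so these arrows have distinct heads and distinct tails.

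Hence a simplex face for which (2) fails satisfies condition (b) of Definition~\ref{adm}. A simplex face for which (1) fails satisfies condition (a). Now apply Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{HPPS}

\bibitem[BPS]{bps} D. Bayer, S. Popescu and B. Sturmfels, \emph{Syzygies of unimodular Lawrence ideals}, J. Reine Angew. Math. 534 (2001).

\bibitem[BS]{bs} D. Bayer and B. Sturmfels, \emph{Cellular resolutions of monomial modules}, J. Reine Angew. Math. 502 (1998).

\bibitem[Br]{br} W. Bruns, \emph{The quest for counterexamples in toric geometry}, Ramanujan Math. Soc. Lect. Notes Ser. 17 (2013).

\bibitem[BGT]{bgt} W. Bruns, J. Gubeladze and N. V. Trung, \emph{Normal polytopes, triangulations, and Koszul algebras}, J. Reine Angew. Math. 485 (1997).

\bibitem[Ca]{ca} C. Casagrande, \emph{Contractible classes in toric varieties}, Math. Z. 243 (2003).

\bibitem[CTV]{ctv} A. Conca, N. V. Trung and G. Valla, \emph{Koszul property for points in projective spaces}, Math. Scand. 89 (2001).

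\bibitem[CLS]{cls} D. Cox, J. Little and H. Schenck, \emph{Toric Varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem[DJ]{dj} M. Domokos and D. Jo\'o, \emph{On the equations and classification of toric quiver varieties}, Proc. Roy. Soc. Edinburgh Sect. A 146 (2016).

\bibitem[ES]{es} G. Ewald and A. Schmeinck, \emph{Representation of the Hirzebruch--Kleinschmidt varieties by quadrics}, Beitr\"age Algebra Geom. 34 (1993).

\bibitem[HH]{hh} C. Haase and K. Huang, \emph{Smooth 3-polytopes}, arXiv:2612.37894.

\bibitem[HP]{hp} C. Haase and A. Paffenholz, \emph{Quadratic Gr\"obner bases for smooth $3\times3$ transportation polytopes}, J. Algebraic Combin. 30 (2009).

\bibitem[HPPS]{hpps} C. Haase, A. Paffenholz, L. C. Piechnik and F. Santos, \emph{Existence of unimodular triangulations---positive results}, Mem. Amer. Math. Soc. 270 (2021).

\bibitem[Re]{re} M. Reid, \emph{Decomposition of toric morphisms}, in Arithmetic and Geometry II, Progr. Math. 36, Birkh\"auser, 1983.

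\bibitem[Th]{th} J. F. Thomsen, \emph{Frobenius direct images of line bundles on toric varieties}, J. Algebra 226 (2000).

\bibitem[YOT]{yot} T. Yamaguchi, M. Ogawa and A. Takemura, \emph{Markov degree of the Birkhoff model}, J. Algebraic Combin. 40 (2014).

\end{thebibliography}

\end{document}
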